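\documentclass[aps,onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Eigenfrequencies for oscillations of the ground state to all orders
in the Thomas--Fermi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the eigenfrequencies of the Gross--Pitaevskii ground state have
complete asymptotic expansions in the Thomas--Fermi limit $\eps\to0$. The
expansions run in powers of $\eps^{2/3}$, with coefficients polynomial in
$\log\eps$; a multiple limiting eigenvalue is described by a matrix series of
this form. The result holds in every dimension, for every smooth trap whose
Thomas--Fermi cloud is connected and has a nondegenerate edge. For the isotropic
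harmonic trap we compute the first fractional correction, of order $\eps^{8/3}$,
for all modes. It is an explicit polynomial in the mode numbers times a single
Painlev\'e-II constant. In two dimensions it vanishes only for the two
oscillations that are protected by symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The frequencies of small oscillations are among the most accurately measured
properties of a trapped Bose--Einstein condensate. In mean-field theory they are
obtained by linearizing the Gross--Pitaevskii equation at its ground state. For
a repulsive gas with large chemical potential $\mu$, the ground state approaches
the compact Thomas--Fermi cloud. The natural small parameter is
$\eps=1/(2\mu)$, with $\mu$ measured in trap units.

Stringari \cite{stringari} found the limiting frequencies in three dimensions
from superfluid hydrodynamics. Kevrekidis and Pelinovsky \cite{KP} derived them
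formally in dimensions one, two and three, and posed their justification as an
open problem. Gallo and Pelinovsky \cite{GP1} proved convergence for a
simplified one-dimensional problem, in which the ground state is replaced by
the Thomas--Fermi cloud.

The corrections to this limit come largely from a layer of width $\eps^{2/3}$ at
the edge of the cloud, where the ground state follows the Painlev\'e-II equation
\cite{DPS}. The ground state was expanded to all orders for the isotropic trap
in \cite{GP2}, and the layer was justified for general planar traps in
\cite{KS}. Gallo \cite{Gallo} expanded the ground state energy through order
$\eps^{8/3}$. For the frequencies, Fetter and Feder \cite{FF} studied the order
$\eps^2$ by boundary layer theory. Terms of order $\eps^2\log\eps$ were found for
surface waves in \cite{APS}, and for the monopole and quadrupole modes in
\cite{ZS}. Fractional powers generated by the edge also occur in the effective
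field theory of scale-invariant superfluids \cite{HS}, where their coefficients
are free parameters.

The aim of this work is to determine the spectrum beyond order $\eps^2$. We prove
an expansion to every order for general traps, whose first term is the limit
asked for in \cite{KP}. We then evaluate the term of order $\eps^{8/3}$ in closed
form for all modes of the isotropic trap. The construction uses the classical
method of matched asymptotic expansions \cite{Ilin}, and the inner series of the
ground state follows \cite{GP2}.

The paper is organized as follows. Section II sets up the problem and states the
two theorems. Section III constructs and justifies the expansion. Section IV
computes its first terms and treats the cases $d=1,2,3$. Section V concludes.

\section{Mathematical Setup}

We consider the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\eps u_t+\eps^2\Delta u+(a(x)-|u|^2)u=0,\qquad x\in\R^d,\quad d\ge1 .
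\end{equation}
We assume that $a\in C^\infty(\R^d)$, that $a\to-\infty$ as $|x|\to\infty$, that
$\Omega=\{a>0\}$ is nonempty and connected, and that $\nabla a\neq0$ on
$\partial\Omega$. Every harmonic trap qualifies. The isotropic trap of \cite{KP}
is $a=1-|x|^2$.

For small $\eps$, the ground state $\eta$ is the positive minimizer of the energy.
It is smooth, satisfies $\eta^2\le\max a$ by the maximum principle, and solves
\begin{equation}\label{stat}
\eps^2\Delta\eta+(a-\eta^2)\eta=0 .
\end{equation}
With $L_-=-\eps^2\Delta+\eta^2-a$ and $L_+=L_-+2\eta^2$, the spectral stability
problem reads
\begin{equation}\label{BdG}
L_-w=\eps^2f,\qquad L_+f=\gamma w .
\end{equation}
As in \cite{KP}, the eigenfrequency in trap units is $\omega=\sqrt\gamma/2$.

Write $w=\eta\theta$. Then
$$
\eps^{-2}L_-w=\eta\,\mathcal A\theta,\qquad
\mathcal A=-\eta^{-2}\,\mathrm{div}\,\eta^2\nabla ,
$$
so $L_-\ge0$ and $L_+>0$. The eigenvalues $0=\gamma_0(\eps)<\gamma_1(\eps)\le\dots$
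of (\ref{BdG}) are those of the self-adjoint operator
$K=\eps^{-2}L_+^{1/2}L_-L_+^{1/2}$, which has compact resolvent. They are the
min-max values of $\mathcal Q/\mathcal P$, where
$$
\mathcal Q(w)=\int\eta^2|\nabla\theta|^2dx,\qquad
\mathcal P(w)=\langle w,L_+^{-1}w\rangle .
$$

The limiting problem, called LII in \cite{KP}, is
\begin{equation}\label{T0}
T_0\theta:=-2\,\mathrm{div}(a\nabla\theta)=\gamma\theta\quad\mbox{in }\Omega ,
\end{equation}
with form domain $\{\theta\in L^2(\Omega):a^{1/2}\nabla\theta\in L^2(\Omega)\}$.
We use the theorem of Baouendi and Goulaouic \cite{BG}: if $\theta$ lies in the
domain of $T_0$ and $T_0\theta\in H^k(\Omega)$, $k\ge0$, then
$\theta\in H^{k+1}(\Omega)$. Hence $T_0$ has discrete spectrum
$0=\gamma^0_0<\gamma_1^0\le\dots$, and its eigenfunctions are smooth on
$\overline\Omega$. Moreover, $(T_0-\gamma)\theta=F$ has a solution in
$C^\infty(\overline\Omega)$ whenever $F\in C^\infty(\overline\Omega)$ is
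orthogonal to $\ker(T_0-\gamma)$.

Throughout, $\delta=\eps^{2/3}$ and $\Lambda=\log\delta$. We write $O^*(X)$ for
$O(X|\Lambda|^p)$ with some finite $p$.

\begin{theorem}\label{th1}
For every $n$, $\gamma_n(\eps)\to\gamma_n^0$ as $\eps\to0$. Let $\gamma^0>0$ be an
eigenvalue of $T_0$ of multiplicity $m$. There are real $m\times m$ matrices
$\Gamma_j(\Lambda)$, $j\ge3$, polynomial in $\Lambda$, with the following
property. For every $J\ge3$, the $m$ eigenvalues of (\ref{BdG}) that tend to
$\gamma^0$ differ by $O^*(\delta^{J+1})$ from the suitably ordered eigenvalues of
\begin{equation}\label{series}
\gamma^0I+\sum_{j=3}^J\eps^{2j/3}\,\Gamma_j(\Lambda).
\end{equation}
The matrix $\Gamma_3$ is affine in $\Lambda$, and $\Gamma_4$ does not depend on
$\Lambda$.
\end{theorem}

The edge is described by the Hastings--McLeod solution of the Painlev\'e-II
equation \cite{HM,FIKN,GP2},
\begin{equation}\label{PII}
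4\nu_0''+y\nu_0-\nu_0^3=0 .
\end{equation}
This solution is positive and decays rapidly, with all derivatives, as
$y\to-\infty$. As $y\to+\infty$ it has a termwise differentiable expansion
$\nu_0\sim y^{1/2}(1-\frac12y^{-3}+\dots)$ in powers of $y^{-3}$. We set
$$
\cc=\int_{\R}\nu_0''(y)^2\,dy>0 .
$$

For $a=1-|x|^2$, let $\gamma_{k,l}(\eps)$, $k\ge0$, be the eigenvalues in the sector
of spherical harmonics of degree $l$, in increasing order. For $d=1$, the index
$l\in\{0,1\}$ is the parity. Put
$$
\lambda=l+k(2k+2l+d),\qquad L=l(l+d-2),\qquad N=2k+l+\frac d2,\qquad s=d-2 .
$$
The numbers $4\lambda$ are the limiting eigenvalues of \cite{stringari,KP}.

\begin{theorem}\label{th2}
Let $a=1-|x|^2$ and $(k,l)\ne(0,0)$. Then $\gamma_{k,l}(\eps)$ has a scalar
expansion of the form (\ref{series}), which begins with
\begin{equation}\label{four}
\gamma_{k,l}(\eps)=4\lambda+\eps^2\Big(A\log\frac1\eps+B\Big)+C\,\eps^{8/3}
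+O^*(\eps^{10/3}).
\end{equation}
Here $B$ is a constant depending on $k,l,d$, and
\begin{eqnarray}
A&=&\frac{2N}{3}\big[L(4\lambda-d-2)-s\lambda(\lambda-d)\big],\label{A}\\
C&=&\frac{4\cc N}{9}\Big\{3L\big[40\lambda^2+(60s-64)\lambda-15s^2-54s+24\big]
\nonumber\\
&&\qquad-\lambda\big[(28s+16)\lambda^2+(15s^2-98s-80)\lambda-45s^3-42s^2+88s+64\big]\Big\}.
\label{C}
\end{eqnarray}
\end{theorem}

The constant $B$ is determined by formula (\ref{shift}) below, but we do not
evaluate it.

\section{Eigenvalues to all orders}

\subsection{Matched series}

In a collar of $\partial\Omega$ we use the coordinates $t=a(x)$ and
$\sigma\in\partial\Omega$, where $\sigma$ is constant along the gradient lines
of $a$. Put $h=|\nabla a|^2$, $h_0=h|_{t=0}$ and $y=t/\delta$. Then
$\Delta=h\,\partial_t^2+(\Delta a)\,\partial_t$ plus terms containing only
derivatives in $\sigma$.

An {\em overlap series} of type $\alpha$ is a formal sum
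\begin{equation}\label{overlap}
t^\alpha\sum_{j\ge0}\,\sum_{i\ge i_0}(\delta/t)^j\,t^i\,c_{ji},
\end{equation}
where each $c_{ji}$ is a polynomial in $\ell=\log t$ and $\Lambda$ with
coefficients in $C^\infty(\partial\Omega)$. It can arise in two ways.
\begin{itemize}
\item From an {\em outer series} $\sum_j\delta^jF^j(x)$. Here $F^j$ is smooth in
$\Omega$, and $F^j\sim t^{\alpha-j}\sum_it^ic_{ji}$ as $t\downarrow0$.
\item From an {\em inner series} $\delta^\alpha\sum_i\delta^iF_i(\sigma,y)$. Here
$F_i$ is smooth on $\partial\Omega\times\R$ and decays rapidly, with all
derivatives, as $y\to-\infty$. As $y\to+\infty$,
$F_i\sim y^{\alpha+i}\sum_jy^{-j}c_{ji}$ with $\ell=\log y+\Lambda$.
\end{itemize}
The coefficients $F^j$ and $F_i$ may be polynomials in $\Lambda$, and all
expansions are termwise differentiable. An outer and an inner series form a
{\em matched pair} if their overlap series coincide. The pair has {\em order}
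$(j_0,i_0)$ if $F^j=0$ for $j<j_0$ and $F_i=0$ for $i<i_0$.

The {\em composite} of a matched pair is built as follows. Truncate both series
at a large index $J$. Use the outer sum for $a\ge2\delta^{1/2}$, the inner sum
for $|a|\le\delta^{1/2}$, and zero for $a\le-2\delta^{1/2}$, and interpolate with
cutoff functions of $a/\delta^{1/2}$. A composite of order $(j_0,i_0)$ is
$O^*(\delta^{j_0}(\delta+t)^{\alpha+i_0-j_0})$ for $t\ge0$ and decays rapidly in
$y$ for $t<0$.

For $t\asymp\delta^{1/2}$, both truncated sums differ from (\ref{overlap}),
truncated at $i,j\le J$, by $O(\delta^{J/2-c})$. The same holds for any fixed
number of derivatives, with $c$ independent of $J$. When the sums are inserted
into one of our differential equations, the terms lost by truncation carry
$J-c$ factors of $\delta/a$ in the outer region, or of $\delta+|t|$ in the inner
region. Each such factor is $O(\delta^{1/2})$. Therefore, {\em if matched pairs solve
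the equation formally, their composites solve it up to $O(\delta^M)$ in $C^1$,
where $M\to\infty$ as $J\to\infty$.} Below, $M$ denotes any exponent with this
property.

Let $\nu(\sigma,y)=\kappa^{1/2}\nu_0(y/\kappa)$ with $\kappa=(h_0/4)^{1/3}$, so that
$h_0\nu''+y\nu-\nu^3=0$. Define
$$
M_-=-h_0\partial_y^2+\nu^2-y,\qquad M_+=M_-+2\nu^2 .
$$
We call $F$ an {\em inner function of degree $p$} if it behaves like an inner
coefficient above, with leading power $y^p$ times a polynomial in $\log y$. Here
$p$ is half an odd integer, and the leading coefficient may vanish.

\begin{lemma}\label{lem1}
Let $F$ be an inner function of degree $p$.
(a) The equation $M_+u=F$ has a unique inner solution, and its degree is $p-1$.
(b) If $p\ge-3/2$, the equation $M_-u=F$ has an inner solution of degree $p+2$,
unique up to $c(\sigma)\nu$.
\end{lemma}

{\bf Proof.} Rescaling $y$ by $\kappa$ removes $\sigma$ from the operators. Since
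$M_-\nu=0$ and $\nu>0$, we have $M_-\ge0$. For small $c_0>0$ this gives
$$
M_+\ge c_0M_-+2\nu^2\ge2\nu^2-c_0y\ge c(1+|y|).
$$
The potential of $M_+$ grows like $|y|$ and has polynomially bounded derivatives,
so $M_+$ is a bijection of the Schwartz space.

(a) At $+\infty$ the potential is asymptotic to $2y$, so the equation has a formal
solution of degree $p-1$. Realize it by Borel's lemma as a function supported in
$y>1$. The remaining error is a Schwartz function and is removed by $M_+^{-1}$.

(b) The potential of $M_-$ is positive and grows like $|y|$ near $-\infty$. Modify
it, and cut off $F$, to the right of a large negative point, so that the previous
argument applies. This gives a rapidly decaying solution on a left half-line,
which we continue to $\R$. Its expansion at $+\infty$ follows by integrating
$h_0(\nu^2(u/\nu)')'=-\nu F$ twice. The decaying solutions of $M_-u=0$ are the
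multiples of $\nu$. \hfill$\Box$

\subsection{The ground state}

We solve (\ref{stat}) by series of type $1/2$. The outer series starts with
$\eta^0=a^{1/2}$, and $2a\eta^j$ is given by earlier terms. It contains only powers
of $\delta^3=\eps^2$. The inner series starts with $\eta_0=\nu$, and $M_+\eta_i$ is
given by earlier terms. By induction and Lemma \ref{lem1}(a),
$\eta^j=O(t^{1/2-j})$ and $\eta_i$ has degree $1/2+i$, with no logarithms.

Both overlap series have the form $t^{1/2}u$ with $c_{00}=1$, and both satisfy
$$
u^3-u=\delta^3t^{-3/2}\Delta(t^{1/2}u).
$$
The right side raises $j$ by three and does not lower $i$. This equation therefore
determines $u$ recursively, and the two series are matched.

Let $\tilde\eta$ be the composite and $R=O(\delta^M)$ its residual in (\ref{stat}).
By construction, $\tilde\eta^2\asymp\delta+a_+$ for $a\ge-2\delta$, and
$\tilde\eta\ge-O(\delta^{3/2})$ everywhere. The difference $\zeta=\eta-\tilde\eta$
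satisfies
$$
L_-\zeta+\tilde\eta(\eta+\tilde\eta)\zeta=R .
$$
For $0<c_0\le1$ we have $L_-\ge c_0L_-\ge-c_0a$. If $c_0$ is small, then
$\tilde\eta^2-c_0a\ge c\,\delta$ everywhere, while
$\eta\tilde\eta\ge-O(\delta^{3/2})$. Testing with $\zeta$ gives
$\|\zeta\|_{L^2}=O(\delta^{M-1})$. Since $\zeta$ is bounded, interpolation and interior
$W^{2,p}$ estimates give
\begin{equation}\label{zeta}
\eta-\tilde\eta=O(\delta^M)\quad\mbox{in } C^1_{\rm loc}(\R^d).
\end{equation}
In particular, $\eta^2\to a_+$ locally uniformly, and
\begin{equation}\label{bounds}
\eta^2\asymp\delta+a_+\quad\mbox{for }a\ge-2\delta,\qquad
L_+\ge2\eta^2-c_0a\ge c(\delta+|a|).
\end{equation}

\subsection{Formal eigenfunctions}

Let the row $\theta^0$ be a real orthonormal basis of $\ker(T_0-\gamma^0)$. We seek
rows $w=\eta\theta$ and $f$ of matched pairs of type $1/2$, of orders $(0,0)$ and
$(0,-1)$, and a matrix series $\Gamma=\gamma^0I+\sum_{j\ge1}\delta^j\Gamma_j(\Lambda)$,
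such that
\begin{equation}\label{system}
L_-w=\eps^2f,\qquad L_+f=w\Gamma .
\end{equation}

In the outer and overlap regions, (\ref{system}) is equivalent to
$f=\eta\mathcal A\theta$ together with
$(\eps^2\mathcal A^2+2\eta^2\mathcal A)\theta=\theta\Gamma$. The outer coefficients of
$\theta$ thus satisfy
\begin{equation}\label{outer}
(T_0-\gamma^0)\theta^j=\theta^0\Gamma_j+F^j ,
\end{equation}
where $F^j$ is determined by earlier terms and is $O(t^{-j-1})$ up to logarithms.

In the overlap region, the operator $t(\eps^2\mathcal A^2+2\eta^2\mathcal A)$ equals
$-2h_0(t\partial_t)^2$ plus terms that raise at least one of $i,j$ and lower
neither. The overlap coefficients of $\theta$, which has type $0$, therefore satisfy
\begin{equation}\label{rec}
2h_0\,(i-j+\partial_\ell)^2c_{ji}=R_{ji}.
\end{equation}
Here $R_{ji}$ depends only on the other $c_{j'i'}$ with $j'\le j$, $i'\le i$, and on
the $\Gamma_p$ with $p\le j$, $p<i$. For $i\ne j$, equation (\ref{rec}) has a unique
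polynomial solution. For $i=j$, the solution is unique up to an affine function
of $\ell$.

The inner coefficients satisfy
\begin{equation}\label{inner}
M_-w_i=f_{i-2}+\dots,\qquad M_+f_{i-1}=\sum_{p\le i}w_{i-p}\Gamma_p+\dots,
\end{equation}
with $\Gamma_0=\gamma^0I$. The dots involve only earlier coefficients of $w$ in the
first equation, and of $f$ in the second. In the overlap region, $\eps^{-2}L_-$
lowers $i$ by at most two, $L_+$ raises $i$ by at least one, and neither lowers $j$.
The right sides of (\ref{inner}) therefore have degrees $i-3/2$ and $i+1/2$. Lemma
\ref{lem1} then gives $w_i$ and $f_{i-1}$ the required degrees $i+1/2$ and $i-1/2$.

We start with $\theta^0$, $w_0=\nu\,\theta^0|_{\partial\Omega}$ and
$f_{-1}=\gamma^0M_+^{-1}w_0$. Suppose that $\theta^{j'}$, $\Gamma_{j'}$, $w_{j'}$ and
$f_{j'-1}$ are known for $j'<j$, and that the inner and outer values of $c_{j'i'}$
agree for $j',i'<j$. Step $j$ has four parts.
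\begin{enumerate}
\item Solve the first equation of (\ref{inner}) for $w_j$. By uniqueness in
(\ref{rec}), its coefficients $c_{j'j}$, $j'<j$, agree with the outer ones.

\item Solve (\ref{outer}) formally at $t=0$, with $\Gamma_j$ omitted. By uniqueness,
the coefficients $c_{ji'}$, $i'<j$, agree with the inner ones. Hence $R_{jj}$ is the
same on both sides, and we may take $c_{jj}$ equal to its inner value. Realize this
formal solution by Borel's lemma.

\item The remaining error in (\ref{outer}) is flat at $\partial\Omega$, so it belongs
to $C^\infty(\overline\Omega)$. Choose $\Gamma_j$ to meet the orthogonality condition,
and remove the error by a correction in $C^\infty(\overline\Omega)$. This defines
$\theta^j$. The correction leaves $c_{ji'}$, $i'<j$, unchanged, and changes $c_{jj}$
by a term $c(\sigma,\Lambda)$ independent of $\ell$.

\item Add $c(\sigma,\Lambda)\nu$ to $w_j$. This restores the agreement of $c_{jj}$ and
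does not affect $c_{j'j}$, $j'<j$. Finally, solve the second equation of
(\ref{inner}) for $f_{j-1}$.
\end{enumerate}
Each operation is linear and acts coefficientwise in $\Lambda$, so all coefficients
remain polynomial in $\Lambda$. This completes the induction. The series for $f$ are
matched because $f=\eps^{-2}L_-w$.

\subsection{Justification}

We first exclude additional eigenvalues.

\begin{lemma}\label{lem2}
For every $n$, $\liminf_{\eps\to0}\gamma_n(\eps)\ge\gamma_n^0$.
\end{lemma}

{\bf Proof.} Take a sequence along which $\gamma_n(\eps)\to\gamma_*<\infty$. Let
$w=\eta\theta$ lie in the span of the first $n+1$ eigenfunctions, with
$\mathcal P(w)=1$. Then $\mathcal Q(w)\le\gamma_n(\eps)$. For a fixed nonzero
$\chi\ge0$ in $C_c^\infty(\Omega)$, we have
$\langle w,\chi\rangle^2\le\langle\chi,L_+\chi\rangle=O(1)$. Since $\Omega$ is
connected, Poincar\'e's inequality bounds $\theta$ in $H^1_{\rm loc}(\Omega)$.
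Integrating $\partial_t\theta$ across the collar and using (\ref{bounds}), we obtain
\begin{equation}\label{logb}
\int_{\partial\Omega}\theta(\sigma,t)^2d\sigma=O\Big(\log\frac1{\delta+|t|}\Big)
\qquad\mbox{for } t\ge-2\delta\mbox{ in the collar}.
\end{equation}

Let $\chi_1$ be a smooth function of $a/\delta$ that vanishes for $a\ge-\delta$ and
equals one for $a\le-2\delta$. By (\ref{bounds}) and (\ref{logb}),
$$
\int|a|\chi_1^2w^2\le\langle\chi_1w,L_-\chi_1w\rangle
=\eps^2\int\eta^2|\nabla(\chi_1\theta)|^2=O(\delta^3|\Lambda|).
$$
Hence $\int\chi_1^2w^2/|a|=O(\delta|\Lambda|)$. Using (\ref{bounds}) and (\ref{logb})
once more, we find for small $\tau>0$
$$
\mathcal P(w1_{a<\tau})\le\frac1c\int_{a<\tau}\frac{w^2}{\delta+|a|}
=O(\tau|\log\tau|+\delta|\Lambda|).
$$
On the other hand, $L_+\ge2\eta^2$ gives
$\mathcal P(w1_{a>\tau})\le\frac12\int_{a>\tau}\theta^2$.

Pass to a subsequence along which the functions $\theta$ of a $\mathcal P$-orthonormal
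basis converge in $L^2_{\rm loc}(\Omega)$ and weakly in $H^1_{\rm loc}(\Omega)$. The
limits belong to $L^2(\Omega)$ by (\ref{logb}). Since $\mathcal P^{1/2}$ is a norm,
letting $\tau\to0$ shows that every combination of the limits with a unit coefficient
vector satisfies
$$
\frac12\int_\Omega\theta^2\ge1,\qquad\int_\Omega a|\nabla\theta|^2\le\gamma_* .
$$
The limits thus span a space of dimension $n+1$, and the min-max principle gives
$\gamma_n^0\le\gamma_*$. \hfill$\Box$

\vspace{0.3cm}

Now let $w$ and $f$ denote the composites, and let $\Gamma$ be truncated at the same
index. By (\ref{zeta}), the residuals $r_1=\eps^{-2}L_-w-f$ and $r_2=L_+f-w\Gamma$,
computed with the true ground state, are $O(\delta^M)$ in $H^1$. They are supported in
a fixed compact set. The row $v=L_+^{-1/2}w$ therefore satisfies
$$
Kv-v\Gamma=L_+^{1/2}r_1+L_+^{-1/2}r_2=O(\delta^M)\quad\mbox{in }L^2 .
$$

The Gram matrix $G$ of $v$ is the matrix of $\mathcal P$ on $w$. It is bounded above by
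(\ref{bounds}). It is also bounded below: for $\chi\in C_c^\infty(\Omega)$ we have
$\mathcal P(w)\ge2\langle w,\chi\rangle-\langle\chi,L_+\chi\rangle$, and taking the limit
and then the supremum over $\chi$ gives $\liminf G\ge\frac12I$.

Put $\hat v=vG^{-1/2}$, $H=\langle\hat v,K\hat v\rangle$ and $r=K\hat v-\hat vH$. The
matrix $H$ is symmetric, $H=G^{1/2}\Gamma G^{-1/2}+O(\delta^M)$, and $r=O(\delta^M)$.
The self-adjoint operator $K-r\hat v^*-\hat vr^*$ acts as $H$ on the span of $\hat v$.
By the min-max principle, $K$ has $m$ eigenvalues within $O(\delta^M)$ of those of $H$.

Applied to every eigenvalue of $T_0$, this gives $\limsup\gamma_n(\eps)\le\gamma_n^0$.
With Lemma \ref{lem2}, we obtain convergence, so these $m$ eigenvalues are the only
ones that tend to $\gamma^0$. Finally, fix $J$ and take the truncation index much
larger than $J$. Then $\gamma^0I+\sum_{j\le J}\delta^j\Gamma_j$ is similar to
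$H+O^*(\delta^{J+1})$, and the Bauer--Fike theorem matches its eigenvalues with those
of $H$ to this accuracy. Theorem \ref{th1} is proved, except for the assertions
$\Gamma_1=\Gamma_2=0$ and the form of $\Gamma_3,\Gamma_4$. We establish these next.

\section{The first corrections}

In this section all functions are composites, and identities hold up to
$O(\delta^M)$. For rows, $\langle\cdot,\cdot\rangle$ is the matrix of scalar products.

\subsection{A formula for the shift}

Equation (\ref{stat}) gives $L_+\partial_j\eta=(\partial_ja)\eta$ and
$L_+\eta=2a\eta+2\eps^2\Delta\eta$. For a vector field $\xi$ and a function $\beta$, it
follows that
\begin{eqnarray}
L_+(\xi\cdot\nabla\eta+\beta\eta)&=&(\xi\cdot\nabla a+2a\beta)\eta+\eps^2S,\label{Lid}\\
S&=&-2\sum_{i,j}\partial_i\xi_j\,\partial_i\partial_j\eta
-(\Delta\xi+2\nabla\beta)\cdot\nabla\eta-(\Delta\beta)\eta+2\beta\Delta\eta .\nonumber
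\end{eqnarray}
Extend $\theta^0$ smoothly across $\partial\Omega$, and apply (\ref{Lid}) to
$$
\varphi=\eta\mathcal A\theta^0=-2\nabla\theta^0\cdot\nabla\eta-(\Delta\theta^0)\eta,
\qquad\psi=b\,(\eta-2t\,\partial_t\eta),
$$
where $b$ is smooth and supported in the collar. We obtain
$$
L_+\varphi=\gamma^0\eta\theta^0+\eps^2S_\varphi,\qquad L_+\psi=\eps^2S_\psi .
$$
At $t=0$, the coefficient of $\partial_t^2\eta$ is
$h_0(4\partial_n^2\theta^0-2\Delta\theta^0)$ in $S_\varphi$ and $6h_0b$ in $S_\psi$,
where $\partial_n$ is the normal derivative. We choose
\begin{equation}\label{b}
b=\tfrac13(\Delta\theta^0-2\partial_n^2\theta^0)\quad\mbox{on }\partial\Omega ,
\end{equation}
so that these coefficients cancel. Then $\eps^2(S_\varphi+S_\psi)$ has order $(3,2)$.
The function $\psi$ has order $(3,0)$, since $1-2t\partial_t$ annihilates $t^{1/2}$.

The triple $(\eta\theta^0,\varphi+\psi,\gamma^0I)$ solves (\ref{system}) up to the
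residuals $\eps^2\psi$ and $\eps^2(S_\varphi+S_\psi)$. By (\ref{inner}), these do not
affect $w_0,w_1,f_{-1},f_0$. They add to $w_2$ a term $b\nu Z$, where
$M_-(\nu Z)=e:=\nu-2y\nu'$. Using
$\int_{-\infty}^y\nu^2=h_0\nu'^2+y\nu^2-\frac12\nu^4$, we find
\begin{equation}\label{Z}
\nu^2Z'=\nu\nu''-2\nu'^2=O(y^{-1}).
\end{equation}
We may thus take $Z=O(y^{-1})$, which does not contribute to $c_{22}$. Steps $j=1,2$ of
the induction then have zero outer data, and we take
$\theta^1=\theta^2=0$ and $\Gamma_1=\Gamma_2=0$. Consequently:
\begin{itemize}
\item $\hat w=w-\eta\theta^0$ has order $(3,2)$, with leading inner term
$\delta^{5/2}b\nu Z$;
\item $\hat f=f-\varphi-\psi$ has order $(3,1)$.
\end{itemize}

Pair $L_+f=w\Gamma$ with $\varphi+\psi$, and use
$\langle\eta\theta^0,f\rangle=\langle\varphi,w\rangle$. This gives
$$
\langle\varphi,w\rangle(\Gamma-\gamma^0I)
=\eps^2\langle S_\varphi+S_\psi,f\rangle-\langle\psi,w\rangle\Gamma .
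$$
The orders just found imply
$$
\langle\varphi,w\rangle=\frac{\gamma^0}2\int_\Omega(\theta^0)^T\theta^0+O^*(\delta^2),
\qquad\langle\psi,w\rangle=O^*(\delta^2),\qquad
\eps^2\langle S_\varphi+S_\psi,\hat f\rangle=O^*(\delta^5).
$$
Moreover, $\Gamma-\gamma^0I=O^*(\delta^3)$. The symmetry of $L_+$ gives
$\eps^2\langle S_\psi,\varphi\rangle=\gamma^0\langle\psi,\eta\theta^0\rangle
+\eps^2\langle\psi,S_\varphi\rangle$. Combining these relations, we arrive at
\begin{equation}\label{shift}
\frac{\gamma^0}2\Big(\int_\Omega(\theta^0)^T\theta^0\Big)(\Gamma-\gamma^0I)
=\eps^2\big[\langle S_\varphi,\varphi\rangle+\langle S_\varphi,\psi\rangle
+\langle\psi,S_\varphi\rangle+\langle S_\psi,\psi\rangle\big]
-\gamma^0\langle\psi,\hat w\rangle+O^*(\delta^5).
\end{equation}

The leading inner terms show that $\langle\psi,\hat w\rangle$ is a constant matrix times
$\delta^4$, up to $O^*(\delta^5)$. The integrand in the bracket contains no logarithms,
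and its leading outer term is $t^{-2}$ times a smooth function. The integral of this
term over $\{a>\delta\}$ is a combination of $\delta^{-1},\Lambda,1,\delta$, up to
$O(\delta^2)$. What remains of the integrand is $O(\delta^3(\delta+|t|)^{-5})$. Its first
three inner coefficients are integrable in $y$, so it contributes a combination of
$\delta^{-1},1,\delta$, up to $O(\delta^2)$. The total coefficient of $\delta^{-1}$
vanishes because $\Gamma_2=0$. Hence $\Gamma_3$ is affine in $\Lambda$ and $\Gamma_4$ is
constant. This completes the proof of Theorem \ref{th1}.

\subsection{Painlev\'e integrals}

From now on $a=1-|x|^2$, so $h_0=4$ and $\nu=\nu_0$. Let $\fp$ denote the constant term
in the expansion of $\int_{-\infty}^X$ as $X\to+\infty$. Define
$$
I_1=\fp y\nu'^2,\quad I_2=\fp\nu^2\nu'^2,\quad I_3=\fp y^2\nu^2,\quad
I_4=\fp y\nu^4,\quad I_5=\fp\nu^6 .
$$
Multiply (\ref{PII}) in turn by $y\nu$, $\nu^3$ and $y^2\nu'$, and integrate by parts.
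Also integrate $EE'$, where $E=2\nu'^2+\frac12y\nu^2-\frac14\nu^4$ and
$E'=\frac12\nu^2$. All boundary terms contain only the powers $X^4,X,X^{-2},\dots$, so
they do not contribute. We obtain
$$
I_3-I_4=4I_1,\qquad I_4-I_5=12I_2,\qquad I_4-3I_3=8I_1,\qquad 8I_2+2I_4=I_5 .
$$
Thus $(I_2,I_3,I_4,I_5)=(\frac12,-6,-10,-16)I_1$. Equation (\ref{PII}) now gives
$$
\cc=\frac{I_5-2I_4+I_3}{16}=-\frac{I_1}8,\qquad
\int\frac{\nu'^2\nu''}{\nu}=\frac{I_2-I_1}4=\cc,\qquad
\int\frac{\nu'^4}{\nu^2}=3\int\frac{\nu'^2\nu''}{\nu}=3\cc .
$$
By (\ref{Z}), it follows that
\begin{equation}\label{36}
\int\nu eZ\,dy=4\int\nu^2Z'^2dy=4\int\Big(\nu''-\frac{2\nu'^2}{\nu}\Big)^2dy=36\,\cc .
\end{equation}

The first inner correction of the ground state solves
$M_+\eta_1=-2d\nu'-4y\nu''=2e'-2(d-1)\nu'$, and direct differentiation gives
$M_+e=24\nu''$. Since $\int ee'=0$ and $\int e\nu'=-2I_1$,
$$
2\int\nu'\,\partial_y\eta_1=-\frac1{12}\int e\,M_+\eta_1=-\frac{d-1}3I_1 .
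$$

We now regard $\eta$ as a function of $a$, and primes on functions of $a$ mean $d/da$.
Let $\Phi$ be smooth and supported near $a=0$. Subtract $1/(4a)$ from $\eta'^2$ on
$\{a>\delta\}$, and integrate the first two inner terms of the difference. The rest is
$O(\delta^3(\delta+|a|)^{-2})$. Using $I_1=-8\cc$, we get
\begin{equation}\label{moment}
\int\Phi\,\eta'^2da=\frac{\Phi(0)}6\log\frac1\eps+{\rm const}
-8\cc\,\delta\Big[\Phi'(0)-\frac{d-1}3\Phi(0)\Big]+O(\delta^2).
\end{equation}
In contrast, $\int\Phi\eta^2da={\rm const}+O(\delta^2)$.

\subsection{The isotropic trap}

The arguments of Section III apply within the sector of a fixed spherical harmonic $Y$
of degree $l$. There the eigenvalues $4\lambda$ of $T_0$ are simple, so $\Gamma$ is a
scalar. With $z=1-a=|x|^2$, the eigenfunction is $\theta^0=Y\Theta$, where
$$
\Theta=z^{l/2}P_k^{(0,\,l+s/2)}(2z-1),\qquad\Theta|_{a=0}=1,\qquad
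\int_0^1\Theta^2z^{s/2}dz=\frac1N .
$$
These Jacobi polynomials are the hypergeometric solutions of \cite{KP}. We divide all
integrals by $\frac12\int Y^2$, so that the measure becomes $z^{s/2}da$. The left side
of (\ref{shift}) is then $(2\lambda/N)(\Gamma-4\lambda)$. Regions away from the edge
contribute ${\rm const}+O(\eps^2)$ to the bracket in (\ref{shift}), so we work near
$a=0$ and take $b=b_0Y$ there, with $b_0$ constant.

For $F=Y(U\eta'+V\eta)$, formula (\ref{Lid}) gives $S_F=Y(S_2\eta''+S_1\eta'+S_0\eta)$,
where
$$
S_2=-4U+8z(V-U'),\qquad S_1=-4dV-4zU''+2dU'-8zV'+LU/z .
$$
Let $\hat F$ be a second such function. After integration by parts,
$\langle F,S_{\hat F}\rangle$ equals $\int z^{s/2}g[F,\hat F]\,\eta'^2da$ plus an
integral of $\eta^2$ against a smooth weight. Here
\begin{equation}\label{g}
g[F,\hat F]=\frac{(L-s)U\hat U}z+U\big(2\hat U'-2d\hat V-12z\hat V'\big)
+(U'+2V)\big(2\hat U+4z(\hat U'-\hat V)\big).
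\end{equation}

For $\psi$ we have $(U,V)=(-2ab_0,b_0)$. For $\varphi$ we have $U=-8z\Theta'$ and
$YV=-\Delta\theta^0$, so that
$$
U+2aV=4\lambda\Theta,\qquad zU'=2zV+\tfrac12sU-2L\Theta .
$$
Applying $\Delta$ to (\ref{T0}) shows that $u=\Delta\theta^0$ solves
$-a\Delta u+6x\cdot\nabla u+2\varrho u=0$, where $\varrho=d+2-\lambda$. Put
$q=\lambda^2+s\lambda-L$ and $\tau=\lambda(\lambda-1)$. These equations and (\ref{b})
give
\begin{eqnarray*}
U&=&4\lambda+(q-2\lambda^2)a
+\Big(\frac{\lambda^3}2-\lambda^2-\frac{\lambda q}4+\frac{q\varrho}6\Big)a^2+O(a^3),\\
V&=&-\frac q2\Big[1+\frac\varrho6\,a+\frac{\varrho(2d+8-\lambda)+3L}{96}\,a^2+O(a^3)\Big],
\qquad b_0=\frac q2-\frac{2\tau}3 .
\end{eqnarray*}
Substitution into (\ref{g}) yields, up to $O(a^2)$,
$$
g[\varphi,\varphi]=g_0+g_1a,\qquad g[\psi,\varphi]=g_2a,\qquad g[\psi,\psi]=g_3a,
$$
with
\begin{eqnarray*}
g_0&=&16\lambda\tau(2\lambda+s)+8\lambda q(s+4-4\lambda)
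\;=\;8\lambda\big[L(4\lambda-d-2)-s\lambda(\lambda-d)\big],\\
g_1&=&-16\tau^2(2\lambda+s)
+\frac{\lambda q}3\big[140\lambda^2-(4s+228)\lambda+5s^2+18s+88\big]
+\Big(3s+12-\frac{29}2\lambda\Big)q^2,\\
g_2&=&-2b_0\big[4\tau(\lambda+s)+q(2s+8-5\lambda)\big],\qquad g_3\;=\;4(s+4)b_0^2 .
\end{eqnarray*}

By (\ref{36}), $\gamma^0\langle\psi,\hat w\rangle=144\,\cc\lambda b_0^2\delta^4+O^*(\delta^5)$.
Inserting this and (\ref{moment}) into (\ref{shift}), we find
$$
\frac{2\lambda}N(\Gamma-4\lambda)=\eps^2\Big(\frac{g_0}6\log\frac1\eps+{\rm const}\Big)
-8\cc\,\Pi\,\eps^{8/3}+O^*(\eps^{10/3}),
$$
where
$$
\Pi=g_1-\frac{5s+2}6g_0+2g_2+g_3+18\lambda b_0^2 .
$$
The terms in $q^2$ cancel, and
$$
\Pi=\frac{\lambda q}3\big[40\lambda^2+(60s-64)\lambda-15s^2-54s+24\big]
+\frac{\tau^2}9(64-32s-120\lambda)-\frac83(5s+2)\lambda\tau(2\lambda+s).
$$
Therefore $A=Ng_0/(12\lambda)$ and $C=-4\cc N\Pi/\lambda$. Substituting
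$q=\lambda^2+s\lambda-L$ gives (\ref{A}) and (\ref{C}), and Theorem \ref{th2} is proved.

\vspace{0.5cm}

{\bf Case $d=1$:} With $n=2k+l$, we have $\lambda=n(n+1)/2$, $N=n+\frac12$ and $L=0$.
Then
$$
A=\frac{2N}3\lambda(\lambda-1),\qquad
C=\frac{4\cc N}3\lambda(\lambda-1)(4\lambda-7).
$$
Both coefficients are positive for every $n\ge2$.

\vspace{0.5cm}

{\bf Case $d=2$:} Here $\lambda=l+2k(k+l+1)$, and
$$
A=\frac{8N}3\,l^2(\lambda-1),\qquad
C=\frac{32\cc N}9(\lambda-1)\big[3l^2(5\lambda-3)-2\lambda(\lambda-4)\big].
$$
The coefficient $C$ vanishes for the dipole mode $(k,l)=(0,1)$ and for the breathing
mode $(1,0)$. This is required by the translational and conformal symmetries, which fix
$\gamma=4$ and $\gamma=16$ for all $\eps$ \cite{KP,PR}. We did not use these two
eigenvalues to fix any constant, so they provide a check on the calculation.

No other mode has $C=0$. If the bracket vanishes, then $5\lambda-3$ divides
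$50\lambda(\lambda-4)$, which is congruent to $-102$ modulo $5\lambda-3$. Hence
$\lambda\in\{1,4,21\}$. The value $\lambda=4$ forces $l=0$, and $\lambda=21$ would require
$3l^2=7$. Thus the fractional power $\eps^{8/3}$ is present in every nonzero eigenvalue
that is not protected by symmetry.

\vspace{0.5cm}

{\bf Case $d=3$:} Here $\lambda=l+3k+2kl+2k^2$, and
$$
A=\frac{2N}3\big[L(4\lambda-5)-\lambda(\lambda-3)\big],\qquad
C=\frac{4\cc N}9\big[3L(40\lambda^2-4\lambda-45)-\lambda(44\lambda^2-163\lambda+65)\big].
$$
Both vanish for the dipole mode. For the monopole and quadrupole modes,
\begin{eqnarray*}
\gamma_{1,0}&=&20-\frac{70}3\,\eps^2\log\frac1\eps+B_{1,0}\,\eps^2
-\frac{24500}9\,\cc\,\eps^{8/3}+O^*(\eps^{10/3}),\\
\gamma_{0,2}&=&8+\frac{140}3\,\eps^2\log\frac1\eps+B_{0,2}\,\eps^2
+\frac{29344}9\,\cc\,\eps^{8/3}+O^*(\eps^{10/3}).
\end{eqnarray*}
In terms of the cloud radius $R$ and the oscillator length $a_{\rm ho}$, we have
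$\eps=(a_{\rm ho}/R)^2$. The two logarithmic terms then coincide with the sum rule
results of Zambelli and Stringari \cite[Eqs.~(23), (24)]{ZS}. The new terms are of order
$(a_{\rm ho}/R)^{16/3}$.

\section{Conclusions and future directions}

We have shown that the limiting distribution of eigenfrequencies is the first term of a
complete asymptotic expansion in $\eps^{2/3}$ and $\log\eps$. This holds in all
dimensions, with no symmetry assumption on the trap. For the isotropic trap, the first
fractional term is governed by the single constant $\int\nu_0''^2$, and we have found it
for every mode. Its relative size with respect to the term $\eps^2$ is only
$\eps^{2/3}$, so it should matter when frequencies at moderate chemical potential are
compared with the hydrodynamic values.

Our estimates concern fixed modes and are not uniform in the mode numbers. We also make
no claim about convergence of the series. It would be of interest to determine the
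growth of the coefficients $\Gamma_j$, and to carry the expansion over to states with
dark solitons or vortices, where the core introduces a second inner region.

\end{document}
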